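# A dynamical speed limit for Galactic dark matter, including the Large Magellanic Cloud, and the LZ 248 keV event

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endothermic interpretations of the LZ 248 keV event depend on the largest dark matter speed in the laboratory. Simulations give values from about 790 to 980 km/s, but these cannot exclude a faster tail below their resolution, and a tail reaching 1100 km/s has been proposed to rescue the thermal Higgsino. Here we derive an upper limit that holds at any flux, by following fast particles backwards in time. We take a Galaxy with escape speed 544 km/s and a Large Magellanic Cloud (LMC) of mass up to $1.5\times10^{11}M_\odot$, moving within a specified range of orbits. Any particle that lay within 500 kpc of the Galactic centre 2 Gyr ago then has a laboratory speed below 945 km/s on June 16. We assume nothing about the velocity distribution and impose no symmetry on the Galaxy. For a mass of 1.1 TeV, a 248 keV recoil requires a splitting $\delta<514$ keV, well below the 566 keV demanded of the thermal Higgsino by solar capture. For an escape speed of 580 km/s the limits are 995 km/s and 556 keV.

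## I. Introduction

A direct-detection signal close to a kinematic threshold is controlled by the fastest dark matter (DM) particles that reach the Earth. The Standard Halo Model (SHM) fixes their speed by truncating the velocity distribution at $v_{\rm esc}=544$ km/s. On June 16 this corresponds to 810 km/s in the laboratory.

That is the date on which LZ recorded a nuclear-recoil candidate at $E_R=248\pm23_{\rm stat}\pm23_{\rm sys}$ keV [1]. Endothermic scattering of a thermal Higgsino is a natural explanation. However, solar capture and IceCube require a splitting $\delta\gtrsim566$ keV [2], and the observed recoil then needs a speed of 1008 km/s.

Whether such particles exist has so far been studied with simulations. O'Hare [3] found a maximum laboratory speed of $792.7^{+82.9}_{-95.6}$ km/s across 98 TNG-50 analogues, and showed that halo co-rotation does not lower it. The LMC supplies faster particles [4–6]. Endpoints of 846 km/s [7], 954 km/s [8] and 982 km/s [9] have been taken from simulations that include it, and these tails shift the preferred splitting considerably [10,11].

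A simulation only shows which speeds are populated above its resolution. Graham et al. [8] pointed out that an unresolved tail reaching 1100 km/s would reconcile the Higgsino with both LZ and IceCube, and a similar extension is examined in Ref. [12]. The closest analytic result we know of is the terminal-speed model of Santos-Santos et al. [13], which treats infall onto a sphericalised halo without a moving satellite. To our knowledge, no upper bound that includes the LMC has been given.

Here we derive one. A sufficiently fast particle, traced into the past, outruns the LMC and leaves the Galaxy, so it cannot have come from either halo. We make this precise using standard differential inequalities. No simulation is used, and every number in the proof follows from a closed formula.

We state our assumptions in Sec. II and prove the limit in Sec. III. Sec. IV extends it and compares it with simulations, and Sec. V applies it to the LZ event.

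## II. The Milky Way and the LMC

We measure lengths in kpc and speeds in km/s, so the unit of time is 0.978 Gyr. Primes denote derivatives with respect to look-back time $\tau$. The Sun is at $\mathbf x_\odot=(-R,0,0)$ with $R=8.3$, and it rotates towards $+y$. With the conventions of Ref. [3], on June 16,

$$\mathbf v_{\rm lab}=(12.3,\ 265.2,\ -18.5),\qquad v_{\rm lab}=266.13 .$$

Let $\mathbf x$ and $\mathbf X$ be the Galactocentric positions of a DM particle and the LMC. Write $r=|\mathbf x|$, $D=|\mathbf X|$ and $s=|\mathbf x-\mathbf X|$. The usual equation of motion [14,15] is

$$\mathbf x''=\mathbf f_G+\gamma(s)\frac{\mathbf X-\mathbf x}{s}-\gamma(D)\frac{\mathbf X}{D},\qquad \gamma(s)=\frac{GM_L}{(s+17)^2}. \tag{1}$$

The terms are the Galactic force, the direct pull of a Hernquist LMC, and the reflex acceleration of the Galactic centre. We make four assumptions.

**(G1) Inner Galaxy.** For $r\le25$ the force derives from a static potential $\Phi$ of any shape, with

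$$\Phi-\Phi_\odot\le5.36\times10^4,\quad \mathbf x\cdot\nabla\Phi\ge0,\quad r|\nabla\Phi|\le6\times10^4,\quad |\mathbf x\times\nabla\Phi|\le10^5/r .$$

Also $\Phi\ge\Phi_\odot$ on the sphere $r=25$. These conditions allow circular speeds up to 245 km/s, and the torque of a razor-thin Kuzmin disk of $6\times10^{10}M_\odot$.

**(G2) Outer Galaxy.** For $r\ge25$ the force may have any direction and time dependence, provided

$$|\mathbf f_G|\le F(r)=5\times10^6/(r+28)^2 .$$

Triaxiality and the halo's response to the LMC are therefore allowed within this envelope. The envelope has circular speeds of 203 and 175 km/s at 50 and 100 kpc, compared with about 185 km/s measured at 50 kpc [15]. Saturating (G1) and (G2) gives $v_{\rm esc}=544$ km/s.

**(L1) LMC mass.** $GM_L\le6.5\times10^5$, which corresponds to $1.5\times10^{11}M_\odot$ (cf. [14]). In all bounds below, $\gamma$ is evaluated at this maximum.

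**(L2) LMC orbit.** The LMC is now at $\mathbf X_0=(-1,-41,-28)$ [16]. For $0\le\tau\le2.05$, that is for the last 2 Gyr, its speed is at most 340. Its distance lies between the piecewise-linear curves in Table I.

**Table I.** Allowed Galactocentric distance of the LMC.

| $\tau$ | 0 | 0.12 | 0.22 | 0.5 | 1 | 2.05 |
|---|---|---|---|---|---|---|
| $D_-$ | 46 | 46 | 50 | 82 | 120 | 160 |
| $D_+$ | 51 | 51 | 66 | 124 | 215 | 360 |

This corridor is an input, chosen as follows. The present tangential and radial speeds are about 310 and 70 km/s [15]. In the saturated potential, the frictionless orbit then has a pericentre of 47 kpc, a peak speed of 325 km/s and an apocentre of 180 kpc. The slopes of $D_+$ are approximately the radial speeds of an orbit with half that binding energy, which leaves room for dynamical friction.

## III. Tracing fast particles backwards

**Theorem.** *Assume (G1), (G2), (L1) and (L2). Suppose a particle at the Sun has a Galactocentric speed of at least 747 km/s, or a laboratory speed on June 16 of at least 945 km/s. Then at $\tau=2.05$ it was more than 500 kpc from the Galactic centre and moving faster than 140 km/s.*

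At that time, the 500 kpc sphere contained the Galactic halo to more than twice $R_{200}$. It also contained everything within 140 kpc of the LMC. All of this material, whatever its velocities, therefore obeys

$$\boxed{\,v^{\rm lab}_{\max}<945\ {\rm km/s}\,}\tag{2}$$

For the proof, let $\mathbf p=\mathbf x'$, which is minus the physical velocity. Let $p_0=|\mathbf p(0)|$, and let $\theta$ be the angle between $\mathbf p(0)$ and $\mathbf v_{\rm lab}$. A laboratory speed of at least 945 requires $p_0>678.8$ and

$$\cos\theta\ge\frac{945^2-v_{\rm lab}^2-p_0^2}{2p_0v_{\rm lab}} .$$

We divide the speeds into six intervals $p_-\le p_0\le p_+$, listed in Table II. In the first five, this inequality gives $\theta\le\theta_m$. The sixth is $p_0\ge747$, with any direction.

### A. Crossing the inner Galaxy

Let $\tau_1$ be the first time at which $r=25$. Write $\mathbf g$ for the sum of the two LMC terms in Eq. (1). For $s\ge17$, the Hessian of the LMC potential has norm $|d\gamma/ds|$. Integrating outwards from the centre, where $\mathbf g=0$, gives

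$$|\mathbf g|\le\gamma(46-r)-\gamma(46)<287\qquad(r\le25). \tag{3}$$

Let $\sigma$ be path length, and suppose that so far $|\mathbf p|\ge P$. The quantity $\chi=\mathbf x\cdot\hat{\mathbf p}$ obeys

$$\frac{d(r^2/2)}{d\sigma}=\chi,\qquad \frac{d\chi}{d\sigma}\ge1-\frac{r|\mathbf x''|}{|\mathbf p|^2}\ge q\equiv1-\frac{67200}{P^2}. \tag{4}$$

The vector $\mathbf v_{\rm lab}$ lies within $2.7^\circ$ of the $y$–$z$ plane. Hence $\chi(0)\ge-Ra$, where $a=\sin(\theta_m+2.7^\circ)$ in intervals 1–5 and $a=1$ in interval 6. Integrating twice,

$$r^2\ge\rho^2(\sigma)\equiv R^2-2Ra\sigma+q\sigma^2 .$$

The particle therefore leaves within the path length $\sigma_1$ at which $\rho=25$, and $\tau_1\le\sigma_1/P$.

By Eq. (4), $r^2$ is convex in $\sigma$ and lies below its chord. The mean of the middle expression in Eq. (3), taken uniformly over $R^2\le r^2\le25^2$, is 167.9. The work done by the LMC is thus at most $W=168\,\sigma_1$, and

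$$|\mathbf p|^2\ge p_-^2-107200-2W .$$

In every row of Table II the right side exceeds $P^2$, so the supposition $|\mathbf p|\ge P$ never fails.

### B. The exit direction

Fix the unit vector $\mathbf n=\hat{\mathbf p}(\tau_1)$, and define

$$\xi=\mathbf n\cdot\mathbf x,\qquad Z=\mathbf n\cdot\mathbf X,\qquad b=|\mathbf x-\xi\mathbf n| .$$

For intervals 1–5 we need to know how far behind the particle the LMC starts.

Write $\mathbf x''=-\kappa\mathbf x+\mathbf f_1$, where $0\le\kappa\le6\times10^4/r^2$ and $|\mathbf f_1|\le10^5/r^2+|\mathbf g|$. Define

$$\sin\vartheta=a/\sqrt q,\qquad \Theta=\vartheta+\arccos(R\cos\vartheta/25),\qquad S=\int_0^{\sigma_1}\frac{d\sigma}{\rho^2}=\frac{\Theta}{\sqrt q\,R\cos\vartheta}.$$

Using $\tau\le\sigma/P$ and $r\ge\rho$, we obtain

$$\int_0^{\tau_1}\!\kappa\,\tau\,d\tau\le H\equiv\frac{6\times10^4}{qP^2}\Big[\ln\frac{25}{R}+\Theta\tan\vartheta\Big],\qquad \int_0^{\tau_1}\!|\mathbf f_1|\,d\tau\le J\equiv\frac{10^5S+W}{P}.$$

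In all five intervals $H<1$. Consider a solution of $B''=-\kappa B$ that starts at any time $\tau_*\ge0$ with $B=0$ and $B'=1$. While $B\ge0$ it satisfies $B\le\tau-\tau_*$, and hence $1-H\le B'\le1$. It therefore stays positive, and these bounds hold up to $\tau_1$.

Now take $\mathbf e=(0,41,28)/49.65$. This unit vector is perpendicular to $\mathbf x_\odot$ and lies $38.4^\circ$ from $\mathbf v_{\rm lab}$. Variation of constants for $\mathbf e\cdot\mathbf x$ gives

$$\mathbf e\cdot\mathbf p(\tau_1)\ge N\equiv(1-H)\,p_-\cos(\theta_m+38.4^\circ)-J .$$

The exit speed lies between $P$ and $(p_+^2+2W)^{1/2}<p_++8$. So $\mathbf n\cdot\mathbf e\ge\nu$, where $\nu=N/(p_++8)$ if $N\ge0$ and $\nu=N/P$ otherwise. Since $\mathbf X_0=-\hat{\mathbf x}-49.65\,\mathbf e$, assumption (L2) gives

$$Z(\tau)\le Z_1+340(\tau-\tau_1),\qquad Z_1\equiv1-49.65\,\nu+340\,\sigma_1/P. \tag{5}$$

Finally, by the Cauchy–Schwarz inequality, the angular momentum changes by at most $(10^5\sqrt{\sigma_1S}+25W)/P$. Adding the initial value, at most $Rp_0$, and dividing by the exit speed gives $b(\tau_1)<11$ in all five intervals. Hence $\xi(\tau_1)>22.4$.

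**Table II.** The inner crossing. The last four columns are rounded upwards.

| Interval | $p_0$ | $\theta_m$ | $P$ | $\sigma_1$ | $H$ | $J$ | $Z_1$ |
|---|---|---|---|---|---|---|---|
| 1 | 678.8–689 | 18.7° | 585 | 30.4 | 0.41 | 52 | 7.0 |
| 2 | 689–700 | 27.0° | 597 | 31.8 | 0.49 | 60 | 13.1 |
| 3 | 700–713 | 34.3° | 609 | 32.9 | 0.58 | 70 | 18.2 |
| 4 | 713–729 | 41.5° | 624 | 33.9 | 0.71 | 83 | 23.2 |
| 5 | 729–747 | 48.4° | 642 | 34.7 | 0.88 | 104 | 27.1 |
| 6 | ≥ 747 | any | 662 | 37.3 | – | – | – |

### C. A one-dimensional comparison

After $\tau_1$ we follow only $\xi$. The total acceleration is at most $F(25)+\gamma(0)+\gamma(46)<4200$. We use the larger value 4500 for later convenience, so that

$$b\le b(\tau_1)+2250(\tau-\tau_1)^2. \tag{6}$$

The particle cannot re-enter $r<25$. While $\xi<25$ we have $(\mathbf x\cdot\mathbf p)'\ge|\mathbf p|^2-4500\,r>0$, and afterwards $r\ge\xi\ge25$.

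Suppose that $\xi\ge\bar\xi$ and $Z\le Z_+$, with $\bar\xi>Z_+>0$. The Galaxy contributes at most $F(\bar\xi)$ to the deceleration $-\xi''$. For the LMC we have three bounds.

**(a)** Since $s\ge\xi-Z$ and $D\ge46$, the two LMC terms contribute at most

$$\gamma(\bar\xi-Z_+)+\gamma(46)\,Z_+/46 .$$

**(b)** If $Z_+<46$, then $|\mathbf X-\xi\mathbf n|^2=D^2+\xi^2-2\xi Z\ge46^2-Z_+^2$. In (a) we may therefore replace $\bar\xi-Z_+$ by $(46^2-Z_+^2)^{1/2}-b$, when this is positive.

**(c)** If $D\ge\bar\xi-Z_+$, the two terms contribute at most

$$\gamma(\bar\xi-Z_+)+\gamma(Z_+).$$

To prove (c), let $m=\min(\bar\xi-Z_+,Z_+)$ and $Y=\max(Z,m)$. Then $Z\le Y\le D$, so the contribution is at most $\gamma(\bar\xi-Y)+\gamma(Y)$. This function is convex and symmetric about $Y=\bar\xi/2$. On $m\le Y\le Z_+$ it is therefore largest at $Z_+$.

**Step rule.** Consider a step of duration $h$ that starts with $\xi\ge\xi_i$ and $\xi'\ge P_i$. Let $\bar\xi$ run linearly from $\xi_i$ to a trial value $\xi_{i+1}$. Let $k$ be the resulting bound on the deceleration, and let $I=\int k\,d\tau$. In our applications each term of $k$ is either non-decreasing in time, or equal to $C/d^2$ with $d$ increasing linearly from $d_0$ to $d_1\le1.5\,d_0$. We claim that

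$$\xi_{i+1}<\xi_i+h(P_i-0.6\,I)\quad\Longrightarrow\quad \xi\ge\xi_{i+1},\quad \xi'\ge P_i-I \tag{7}$$

at the end of the step.

A term $C/d^2$ has impulse $Ch/(d_0d_1)$. If $d$ increases, the accumulated impulse is concave in time. Its time average is then at most its midpoint value, which is a fraction $d_1/(d_0+d_1)\le0.6$ of the total. For a non-decreasing term this fraction is at most $1/2$.

The curve that starts at $(\xi_i,P_i)$ and decelerates at exactly $k$ thus ends above $\xi_{i+1}$. Being concave, it lies above $\bar\xi$ throughout the step. The true $\xi$ stays above this curve for as long as it stays above $\bar\xi$, so it can never fall to $\bar\xi$. This proves Eq. (7).

### D. Intervals 1–5

In these intervals $\tau_1<0.055$. We use the clock $t=\tau-\tau_1+0.055$, so that $\tau\le t$ and $Z\le D_+(t)$. Starting from $(\xi,\xi')=(22.4,P)$, we take three steps.

1. From $t=0.055$ to $0.095$ we use (b), with $Z_+$ from Eq. (5) and $b$ from Eq. (6). The separation bound is concave in time, so we may replace it by its chord.
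2. From $0.095$ to $0.16$ we use (a), with the same $Z_+$.
3. From $0.16$ to $0.22$ we use (c). We take $Z_+$ from Eq. (5) in intervals 1 and 2, and $Z_+=D_+(t)$ otherwise. Here $\bar\xi-Z_+<46\le D$, as required.

For example, in the first step of interval 1, $Z_+$ runs from 7.0 to 20.6 and the separation bound runs from 34.4 to 26.5. With the trial value 44.1,

$$I\le\frac{2\times10^5}{50.4\times72.1}+\frac{26000}{51.4\times43.5}+\frac{163.8}{46}\times13.8\times0.04<68.8 .$$

Equation (7) applies because $22.4+0.04\,(585-0.6\times68.8)>44.1$. Table III lists all the steps.

**Table III.** Each entry gives the Galactic, direct and reflex impulses, rounded upwards, followed by the lower bounds $(\xi,\xi')$ at the end of the step.

| Interval | Step 1 | Step 2 | Step 3 |
|---|---|---|---|
| 1 | 55.1+11.7+2.0; (44.1, 516.2) | 43.9+21.3+7.4; (74.8, 443.6) | 22.9+14.9+8.2; (99.7, 397.6) |
| 2 | 54.8+13.1+2.9; (44.5, 526.2) | 43.4+27.8+8.8; (75.5, 446.2) | 22.6+18.5+6.9; (100.5, 398.2) |
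| 3 | 54.4+15.2+3.6; (45.0, 535.8) | 42.7+35.6+10.0; (76.3, 447.5) | 22.3+20.6+6.4; (101.3, 398.2) |
| 4 | 54.0+19.0+4.3; (45.5, 546.7) | 42.1+46.8+11.1; (77.1, 446.7) | 22.0+19.8+6.4; (102.1, 398.5) |
| 5 | 53.7+25.3+4.9; (46.0, 558.1) | 41.6+59.3+12.0; (77.8, 445.2) | 21.7+19.3+6.4; (102.7, 397.8) |
| 6 | 27.6+55.0+5.3; (57.3, 508.1) | 22.6+31.0+5.2; (76.0, 449.3) | 22.4+20.8+6.4; (101.1, 399.7) |

### E. Interval 6

Here the particle may pass straight through the LMC. Equation (4) gives $d(\chi^2)\ge q\,d(r^2)$ on the outward leg. Hence $\xi(\tau_1)^2\ge q(25^2-R^2)$, so $\xi(\tau_1)>21.6$ and $b(\tau_1)<12.5$.

We first follow the particle to $\xi=40$. While $\xi'\ge595$, this takes less than 0.031, so $b<14.7$. The direct force decelerates the particle only if $Z<\xi$, in which case

$$s\ge(46^2-\xi^2)^{1/2}-14.7 .$$

This bound is concave in $\xi$ and falls from 25.9 to 8.0. The loss of $\xi'^2/2$ is therefore at most

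$$5\times10^6\Big(\frac1{49.6}-\frac1{68}\Big)+\frac{6.5\times10^5\times18.4}{42.9\times25}+164\times18.4<41500 .$$

So $\xi'>596$ throughout, and $\xi=40$ is reached before $\tau=0.088$. We set the clock to $t=0.088$ at that moment.

Step 1 now runs to $t=0.12$. While $\xi'>508$, the difference $\xi-Z$ grows at a rate of at least 168. The direct force decelerates only once this difference is positive, and its impulse is then at most

$$\int_0^{0.032}\gamma(168\,u)\,du<55 .$$

At every intermediate time, the worst case is a difference that starts from zero, so the step rule applies. The reflex term is at most $\gamma(46)$. The resulting final speed is 508.1, which confirms the supposition $\xi'>508$.

Steps 2 and 3 end at $t=0.16$ and $0.22$, and use (c) with $Z_+=D_+(t)$. In step 2 one ratio $d_1/d_0$ is 1.55, so we use 0.61 in place of 0.6. The results form the last row of Table III.

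### F. Leaving the Galaxy

All six intervals reach $t=0.22$ with $\xi\ge99.7$ and $\xi'\ge396$. From there we use (c) with $Z_+=D_+(t)$, as shown in Table IV. The condition in (c) holds because $\tau\ge t-0.088$, and Tables I and IV give $D_-(t-0.088)>\bar\xi-D_+(t)$ throughout.

**Table IV.** The common final stage.

| Final $t$ | $D_+$ | Impulses | $\xi$ | $\xi'$ |
|---|---|---|---|---|
| 0.35 | 92.93 | 29.3+23.7+9.3 | 146.3 | 333.7 |
| 0.50 | 124 | 19.6+16.3+6.3 | 192.5 | 291.5 |
| 0.75 | 169.5 | 19.8+17.9+6.2 | 258.7 | 247.6 |
| 1.00 | 215 | 12.7+13.0+3.8 | 316.1 | 218.1 |
| 1.50 | 284.05 | 16.5+18.9+4.7 | 413.1 | 178.0 |
| 2.05 | 360 | 11.8+15.6+3.2 | 500.8 | 147.4 |

At most 0.088 remains until $\tau=2.05$. During this time the deceleration is below $F(500)+\gamma(140)+\gamma(156)<67$. Hence $r\ge\xi>500$ and $|\mathbf p|\ge\xi'>140$ at $\tau=2.05$. ∎

## IV. Implications for direct dark matter detection

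For particles originating inside the 500 kpc sphere, the mean inverse speed $g(v_{\min})$ on June 16 vanishes for $v_{\min}\ge945$ km/s. Only single orbits entered the proof, so this holds for any co-rotation [3,17], anisotropy or stream population.

**Heavier systems.** Equation (1) is invariant when speeds are multiplied by $\lambda$, forces by $\lambda^2$ and times by $1/\lambda$. Rescale all four assumptions and the look-back time in this way, with $\lambda\ge1$. Then $\mathbf p/\lambda$ obeys the original theorem, and the triangle inequality gives

$$v^{\rm lab}_{\max}<\big[945+747(\lambda-1)\big]\ {\rm km/s},\qquad v_{\rm esc}=544\lambda\ {\rm km/s},\qquad M_L\le1.5\times10^{11}\lambda^2M_\odot . \tag{8}$$

The upper end of the measured range quoted in Ref. [3], $v_{\rm esc}=580$ km/s, gives 995 km/s.

**Additional forces.** Suppose an extra acceleration acts outside 25 kpc, with magnitude at most 300 and total impulse at most $\Delta$. Increase 945 and every $p_\pm$ by $\Delta$. The angular bounds and the bounds of Secs. III A and III B remain valid, as does Eq. (6). Each exit speed rises by at least $\Delta$, which pays for the extra impulse. The limit thus becomes $(945+\Delta)$ km/s.

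**Comparison with simulations.** The fastest of $\mathcal N$ simulated particles is a lower bound on the endpoint. The bias can be calculated for the SHM, whose laboratory speed distribution near the endpoint is

$$f(u)=\frac{u\left[e^{-(u-v_{\rm lab})^2/v_0^2}-e^{-v_{\rm esc}^2/v_0^2}\right]}{0.985\sqrt\pi\,v_0\,v_{\rm lab}},\qquad v_0=238\ {\rm km/s}.$$

The median sample maximum $u_{1/2}$ solves $\int_{u_{1/2}}^{v_{\rm esc}+v_{\rm lab}}f\,du=1-2^{-1/\mathcal N}$. At 0.4 GeV cm$^{-3}$, the torus used in Ref. [3] holds $\mathcal N\approx3800$ particles of the TNG-50 mass, $4.5\times10^5M_\odot$. This gives $u_{1/2}\approx789$ km/s, which is 21 km/s below the true endpoint. The simulated median of 792.7 km/s is therefore not, by itself, evidence for a tail shorter than the SHM's.

The Auriga analogue behind the 954 and 982 km/s endpoints reaches Galactocentric speeds of about 800 km/s [10], above our limit of 747 km/s. There is no contradiction, since its satellite had an infall mass of $3.2\times10^{11}M_\odot$. Our result shows that this endpoint cannot be carried over to a Galaxy and LMC satisfying the assumptions of Sec. II.

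## V. The LZ event and inelastic dark matter

A particle of speed $u$ can deposit $E_R$ in a nucleus of mass $m_T$ only if

$$\delta\le\frac uc\sqrt{2m_TE_R}-\frac{m_TE_R}{\mu_{\chi T}}\le\frac{\mu_{\chi T}u^2}{2c^2},$$

where $\mu_{\chi T}$ is the reduced mass and masses are in energy units. For $m_\chi=1.1$ TeV and $^{136}$Xe, which has the largest reach, $m_T=126.6$ GeV and $\mu_{\chi T}=113.5$ GeV. Table V gives the resulting limits. The Sun's own gravity adds about 1 km/s, or about 1 keV.

**Table V.** Largest splitting for $m_\chi=1.1$ TeV.

| Endpoint | $u$ (km/s) | $\delta$ at 248 keV (keV) | $\delta$ at any $E_R$ (keV) |
|---|---|---|---|
| SHM | 810 | 401 | 414 |
| Eq. (2) | 945 | 513 | 564 |
| Eq. (8), $v_{\rm esc}=580$ km/s | 995 | 555 | 625 |
| Tail proposed in [8] | 1100 | 643 | 764 |

Under our fiducial assumptions, a thermal Higgsino with $\delta\ge566$ keV cannot upscatter on xenon at any recoil energy. This statement does not depend on the energy resolution or the flux, although its margin is small.

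At the observed energy the margin is 63 km/s. By Eq. (8), reaching 1008 km/s requires at least $v_{\rm esc}\approx590$ km/s. Reaching 1100 km/s requires $\lambda>1.2$, that is, $v_{\rm esc}$ above 650 km/s together with an LMC of up to $2.2\times10^{11}M_\odot$. Higher resolution alone will therefore not reveal such a tail in a simulation that satisfies our assumptions.

We have taken the solar-capture bound as published. If the loop-induced elastic cross section is negligible, it weakens to 506 keV [2] (see also [18]). Kinematics then leaves only $506\lesssim\delta\lesssim513$ keV at the central recoil energy.

## VI. Conclusions

We have derived an upper limit on the local DM speed that includes the LMC and holds for every velocity distribution. For $v_{\rm esc}=544$ km/s and $M_L\le1.5\times10^{11}M_\odot$, it is 747 km/s in the Galactic frame and 945 km/s in the laboratory on June 16. This supplies the upper bound that simulated maxima cannot. Under our assumptions, it also excludes the extended Galactic or LMC tail needed by a thermal Higgsino with $\delta\ge566$ keV.

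The limit is conditional on Sec. II, in particular on the orbital corridor and a static inner potential. Heavier systems are covered only through the extensions in Sec. IV. We do not claim that the limit is sharp, because the proof places the LMC in its most unfavourable allowed position at each moment.

Three sources of faster particles remain: close encounters with compact objects, non-gravitational acceleration, and fast intergalactic particles from beyond 500 kpc. If our assumptions hold, any confirmed signal requiring more than 945 km/s would have to come from one of these.
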